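\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem 1}

\title{Counting Trapezoidal Diagrams\\ with Two Stacks and a Random String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wettstein proved that the trapezoidal diagrams of perfect matchings are counted by the 3-dimensional Catalan numbers, and those of triangulations by the 3-dimensional prime Catalan numbers. He also found the growth rate of the prime Catalan numbers in every dimension $d\ge3$, which is about $23.459$ for $d=3$.

We give short elementary proofs of these results. For the bijections we read a bracket expression as a program for two stacks. Primality then says that the pair of top items does not repeat. For the growth rate we erase all balanced substrings from a random string and pad what remains. This replaces the analysis of generating functions by a direct count, and it gives explicit upper and lower bounds.
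\end{abstract}

\section{Introduction}

\paragraph{Prime Catalan Numbers.}
Consider strings over $d$ brackets $b_1,\dots,b_d$. For $d=3$ we write the brackets as $\langle$, $|$ and $\rangle$. The \emph{height} of a string $x$ is the vector $h(x)\in\mathbb Z^{d-1}$ whose $i$-th coordinate is the number of letters $b_i$ in $x$ minus the number of letters $b_{i+1}$. Inequalities between vectors are meant in every coordinate, and substrings are always contiguous.

A string is \emph{balanced} if it has height $0$ and all its prefixes have height $\ge0$. It then has length $dm$, and $m$ is its \emph{size}. A balanced string is \emph{prime} if none of its non-empty proper substrings is balanced. The \emph{Catalan number} $C^{(d)}_m$ counts the balanced strings of size $m$, and the \emph{prime Catalan number} $P^{(d)}_m$ counts the prime ones. The hook-length formula \cite{FRT} and Stirling's formula give
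\begin{equation}\label{eq:hook}
  C^{(3)}_m=\frac{2\,(3m)!}{m!\,(m+1)!\,(m+2)!}\sim\frac{\sqrt3}{\pi}\,m^{-4}\,27^m .
\end{equation}
Put
\[
  \kappa_d=\sum_{m\ge0}C^{(d)}_m d^{-dm},\qquad \gamma_d=(d/\kappa_d)^d .
\]
The series converges for $d\ge3$, as Lemma~\ref{lem:rare} will show. The three theorems below are due to Wettstein \cite{W}, apart from the explicit bounds in the first.

\begin{theorem}\label{thm:growth}
For every $d\ge3$ we have $\lim_{m\to\infty}\bigl(P^{(d)}_m\bigr)^{1/m}=\gamma_d$. More precisely, if $k=\lceil4d\sqrt m\,\rceil$ and $m>dk$, then
\[
  \tfrac14\,\gamma_d^{\,m-dk}\le P^{(d)}_m\le\kappa_d\,\gamma_d^{\,m}.
\]
\end{theorem}

\paragraph{Trapezoidal Diagrams.}
Let $G$ be a crossing-free straight-line graph on $n$ points with distinct $x$-coordinates, no three collinear. From each point, extend a vertical ray upwards and another downwards until they hit an edge. The edge hit by the upward ray \emph{sees the point below}, and the edge hit by the downward ray \emph{sees it above}. The \emph{trapezoidal diagram} of $G$ consists of
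\begin{itemize}
\item the abstract graph;
\item for each edge, the sequence of points it sees below and the sequence of points it sees above;
\item the sequence of points that no edge sees below, and the sequence of points that no edge sees above.
\end{itemize}
All sequences run from left to right. Diagrams that differ by a renaming of the vertices are considered equal. Let $\mathfrak D^{\mathsf{pm}}_n$ be the set of diagrams of perfect matchings, taken over all sets of $n$ points.

\begin{theorem}\label{thm:pm}
For $n=2m$ we have
$|\mathfrak D^{\mathsf{pm}}_n|=C^{(3)}_m\sim\frac{16\sqrt3}{\pi}\,n^{-4}\,27^{n/2}$.
\end{theorem}

For triangulations we follow the convention of \cite{W}. If $n\ge3$, the convex hull must be a triangle whose lower boundary is the edge from the leftmost point $s$ to the rightmost point $t$. Before forming the diagram, we join $s$ and $t$ once more by an $x$-monotone \emph{top edge} that passes above everything else. For $n=2$ there is just the edge $st$. Let $\mathfrak D^{\mathsf{tr}}_n$ be the resulting set of diagrams. The main result is the following.

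\begin{theorem}\label{thm:tr}
For $n=m+2$ we have $|\mathfrak D^{\mathsf{tr}}_n|=P^{(3)}_m=\gamma_3^{\,n+o(n)}$, where
\[
  \gamma_3=27\Big/\Bigl(\frac{729\sqrt3}{40\pi}-9\Bigr)^{3}\approx23.459 .
\]
\end{theorem}

As noted in \cite{W}, an abstract upward triangulation corresponds to one or two such diagrams, so upward triangulations have the same growth rate.

\paragraph{Earlier Proofs.}
Wettstein's bijections put the trapezoids in a canonical order and follow a staircase boundary through a table of cases. For triangulations he then applies a stretching theorem of Kelly \cite{K}.

If multiple edges are allowed, the triangulations in question become the bipolar-oriented ones, whose enumeration goes back to Tutte \cite{T}. Kenyon, Miller, Sheffield and Wilson \cite{KMSW} encode them by quadrant walks, and Borie \cite{B} encodes their duals (see also \cite{BF}). Our encoding is essentially the one in these papers and in \cite{W}, and we do not claim it as new. We run it on two stacks in series, a familiar model for balanced strings (see \cite{EG}). The link between double edges and balanced substrings then takes a few lines, and no staircase is needed. We also include a short proof of the stretching theorem.

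The proof of Theorem~\ref{thm:growth} takes a different route from the original. In \cite{W}, the generating functions are shown to satisfy $C(x)=P(xC(x)^d)$. The radius of convergence of $P$ is found by differentiating this equation about $d^2/2$ times and using the asymptotics of $C^{(d)}_m$. The limit then comes from super-multiplicativity and Fekete's lemma.

We need none of these steps. We keep the factorization behind the functional equation, but apply it to arbitrary strings. Each letter that survives in a random string comes with a factor $1/d$ for itself and a factor $\kappa_d$ for the balanced string erased in front of it. This explains the formula for $\gamma_d$. A similar erasure of excursions from a random word is used, for a different family of walks, by Huang, Wang, Wu and Meng \cite[Section 4.3]{HWWM}.

Apart from \eqref{eq:hook} and basic facts about plane graphs, we use only the inequalities of Markov and Kolmogorov.

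\section{Encoding Diagrams with Two Stacks}\label{sec:encoding}

In this section $d=3$. We maintain a list of items with a cursor $\bullet$ between two neighbours, called the \emph{current pair}. Initially the list is $s\bullet t$. The brackets act as follows, where $w$ is a new item:
\[
  \langle\;:\ \ u\bullet v\ \to\ u\bullet w\,v,\qquad
  |\;:\ \ u\bullet v\,z\ \to\ u\,v\bullet z,\qquad
  \rangle\;:\ \ r\,u\bullet v\ \to\ r\bullet v .
\]
Thus $|$ can be executed unless $v=t$, and $\rangle$ can be executed unless $u=s$. For example, the string $\langle\,|\,\langle\,\rangle\,|\,\rangle$ produces
\[
 s\bullet t\ \to\ s\bullet p\,t\ \to\ s\,p\bullet t\ \to\ s\,p\bullet q\,t\ \to\ s\bullet q\,t\ \to\ s\,q\bullet t\ \to\ s\bullet t .
\]

\begin{observation}\label{obs:stacks}\leavevmode
\begin{enumerate}[(a)]
\item A string can be executed and leads back to $s\bullet t$ if and only if it is balanced.
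\item If $|$ is executed on the pair $(u,v)$, then $u$ and $v$ stay neighbours behind the cursor until $v$ is deleted.
\item The current pair is the same at two moments if and only if the substring executed between them is balanced.
\end{enumerate}
\end{observation}

\begin{proof}
The items ahead of the cursor and those behind it form two stacks, whose tops are the current pair. After a string $x$, their sizes are $(1,1)+h(x)$. This gives (a), and (b) is clear. An item that leaves a stack never returns to it. So a stack has the same top at two moments exactly when its size is the same at both and no smaller in between. Applied to both stacks, this is (c).
\end{proof}

The first lemma, together with \eqref{eq:hook}, proves Theorem~\ref{thm:pm}. It is not needed for triangulations.

\begin{lemma}\label{lem:pm}
The diagrams in $\mathfrak D^{\mathsf{pm}}_{2m}$ are in bijection with the balanced strings of size $m$.
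\end{lemma}

\begin{proof}
Enclose the matching between horizontal lines $s$ (below) and $t$ (above), and treat them as two more segments. They see the points that were unseen before. The vertical rays cut the strip into trapezoids. At a left endpoint one trapezoid ends and two begin, and at a right endpoint two end and one begins.

\paragraph{From matchings to strings.}
The items are segments, and any two neighbours $u,v$ in the list \emph{carry} a trapezoid with bottom $u$ and top $v$. Initially $s,t$ carry the leftmost trapezoid. We stop when the current pair $(u,v)$ carries the rightmost one. Otherwise its trapezoid ends at
\begin{enumerate}[(i)]
\item the left endpoint of a segment $w$, and we execute $\langle$, inserting $w$; or
\item the right endpoint of $v$ (so $v\ne t$), and we execute $|$; or
\item the right endpoint of $u$ (so $u\ne s$), and we execute $\rangle$.
\end{enumerate}
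In case (iii), the preceding pair $(r,u)$ got behind the cursor through case (ii), so its trapezoid ends at the same point. Hence in (i) and (iii) the list carries all trapezoids that end at the point in question. We \emph{pass} the point by replacing them with those that begin there.

By induction from left to right, no point is passed twice. So the process stops, necessarily at $s\bullet t$. By a second such induction every point has been passed, because the trapezoids ending there have entered the list and left it again. The string $c$ that we executed is therefore balanced of size $m$.

The points that a segment sees on one side are passed from left to right, between its two endpoints, since consecutive ones are the ends of a trapezoid. So the current trapezoid ends at the first unpassed point that $u$ sees above. If there is none, it ends at the unpassed endpoint of $u$, or it is the rightmost trapezoid if $u=s$. Thus the diagram determines every step, and hence $c$. Conversely, $c$ determines the diagram: the endpoints of $w$ correspond to its insertion and deletion, they are seen by the neighbours of $w$ at those moments, and each sequence is ordered by time.

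\paragraph{From strings to matchings.}
It remains to show that every balanced string $c$ occurs. Execute $c$, giving each new item a $y$-coordinate strictly between those of its neighbours. With time as the $x$-coordinate, draw the item as a horizontal segment from its insertion to its deletion. Each vertical line meets the segments in list order, so they are disjoint. By Observation~\ref{obs:stacks}(b), the current trapezoid ends as in (i), (ii) or (iii) according as the next letter is $\langle$, $|$ or $\rangle$. So this matching is encoded by $c$. A small perturbation puts it in general position.
\end{proof}

For triangulations we need to straighten curves. The next lemma is due to Kelly \cite{K} and to Di Battista and Tamassia \cite{DT}. Like the latter authors, we use an induction in the style of F\'ary's theorem \cite{F}. Given a plane graph with linearly ordered vertices, call a straight-line drawing \emph{faithful} if it has the same oriented embedding and the smaller end of each edge lies strictly to the left of the larger.

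\begin{lemma}\label{lem:stretch}
Let $G$ be a simple plane graph all of whose faces, including the outer one, are triangles. Suppose that its vertices are ordered so that each interior vertex has a smaller and a larger neighbour. Then every faithful drawing of the outer triangle extends to a faithful drawing of $G$.
\end{lemma}

\begin{proof}
We use induction, and may assume that $G$ has at least four vertices. The hypothesis forces the smallest and the largest vertex onto the outer triangle.

Suppose that some triangle $\Delta$ is not a face. The part of $G$ on and inside $\Delta$ satisfies the hypothesis, so its extreme vertices are corners of $\Delta$. Hence the part on and outside $\Delta$ satisfies the hypothesis too. Draw the outer part first and then the inner part.

Now let every triangle be a face. The second smallest or the second largest vertex is interior. By symmetry, let it be the second smallest, $w$. Its neighbours in cyclic order are the smallest vertex $s$ and some larger vertices $z_1,\dots,z_j$. Only $z_1$ and $z_j$ among the $z_i$ are adjacent to $s$, since any other triangle $swz_i$ would not be a face. So we may delete $w$, add the edges $sz_2,\dots,sz_{j-1}$, and draw the result by induction. Erase the added edges and put $w$ inside the angle $z_1sz_j$, very close to the left corner $s$. Then $w$ lies on the inner side of every edge of the polygon $sz_1\dots z_j$, so it can be joined to all corners. It also lies to the right of $s$ and to the left of every $z_i$.
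\end{proof}

\begin{lemma}\label{lem:tr}
The diagrams in $\mathfrak D^{\mathsf{tr}}_{m+2}$ are in bijection with the prime strings of size $m$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial, so let $m\ge1$. Write each bounded face of a triangulation, including the face under the top edge, as a triple $(u,w,v)$ from left to right. Call it a \emph{peak} if $w$ lies above the side $uv$, and a \emph{valley} otherwise. Each vertex $w\ne s,t$ is the middle vertex of exactly one peak and one valley, namely the faces directly below and above it. Their sides opposite $w$ are the two edges that see $w$.

An edge sees at most one vertex on each side, so the peaks and valleys determine the diagram. Conversely, the diagram gives each face with its type and its middle vertex. It also tells left from right. Indeed, $s$ precedes $t$ in the sequences of unseen points, and the direction of one side of a face determines the other two, so directions propagate from $st$ to all faces. A diagram is thus the same as a collection of peaks and valleys, up to renaming.

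\paragraph{From strings to triangulations.}
Execute a balanced string $c$ of size $m$, starting with a single edge $st$. The items are vertices, and the list is the $x$-monotone path that bounds the drawing from above. The current pair marks a \emph{current edge} of this path. For $\langle$, draw a peak $(u,w,v)$ on top of the current edge $uv$. For $\rangle$, draw a valley $(r,u,v)$ on top of the edges $ru$ and $uv$. New edges are $x$-monotone curves. We obtain a plane multigraph $G_c$ with $m+2$ vertices and $3m+1$ edges.

An edge that stops being current is covered at once, or waits behind the cursor until it is covered. So no edge is current twice. As there are $3m+1$ moments, every edge is current exactly once. Observation~\ref{obs:stacks}(c) now gives:
\begin{quote}
$c$ is prime if and only if the only parallel edges of $G_c$ are the first and the last, which both join $s$ and $t$.
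\end{quote}
For prime $c$, remove the last edge and apply Lemma~\ref{lem:stretch} with the left-to-right order. Peaks and valleys are preserved, because $(u,w,v)$ is a peak exactly when this order is clockwise. After a small perturbation we have a triangulation $T_c$ which, with its top edge, has the same peaks and valleys as $G_c$.

\paragraph{From triangulations to strings.}
Given a triangulation $T$ with its top edge, we move an $x$-monotone path from $s$ to $t$ upwards through $T$, starting at the bottom edge. We stop when the top edge is current. Otherwise the face above the current edge $uv$ is
\begin{enumerate}[(i)]
\item a peak $(u,w,v)$, and we execute $\langle$, inserting $w$; or
\item a valley $(u,v,z)$ (so $v\ne t$), and we execute $|$; or
\item a valley $(r,u,v)$ (so $u\ne s$), and we execute $\rangle$.
\end{enumerate}
In case (iii), the path edge entering $u$ got behind the cursor through case (ii). It is therefore the left side of the unique valley with middle vertex $u$, which means that it is $ru$. So each step (i) or (iii) lifts the path across one face. No face is crossed twice, hence the process stops, and by then every face has been crossed. The executed string $c$ is balanced of size $m$, and $T$ with its top edge is a drawing $G_c$. Since $T$ has no parallel edges, $c$ is prime.

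The string $c$ depends only on the peaks and valleys of $T$, and it determines them. So we have an injection from diagrams to prime strings. By Observation~\ref{obs:stacks}(b), the face above the current edge of $G_c$ is of type (i), (ii) or (iii) according as the next letter of $c$ is $\langle$, $|$ or $\rangle$. Thus every prime $c$ is the code of $T_c$.
\end{proof}

\section{Growth of the Prime Catalan Numbers}\label{sec:growth}

Fix $d\ge3$ and write $C_m$, $P_m$, $\kappa$, $\gamma$ without the dimension. We use Kolmogorov's inequality in its standard form: for independent random variables with mean zero and total variance $\sigma^2$, the probability that some partial sum has absolute value at least $k$ is at most $\sigma^2/k^2$.

Call a string \emph{reduced} if it has no non-empty balanced substring. The first lemma extends the factorization of balanced strings in \cite{W} to all strings.

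\begin{lemma}\label{lem:core}
Every string $x$ has a unique factorization $x=c_0a_1c_1\cdots a_\ell c_\ell$ in which the $c_i$ are balanced, the $a_i$ are letters, and $a_1\cdots a_\ell$ is reduced. The $a_i$ are exactly those letters of $x$ that lie in no balanced substring.
\end{lemma}

We call $a_1\cdots a_\ell$ the \emph{core} of $x$.

\begin{proof}
Among all factorizations into letters $a_i$ and possibly empty balanced strings $c_i$, choose one with $\ell$ minimal. If $a_i\cdots a_j$ were balanced, then $c_{i-1}a_ic_i\cdots a_jc_j$ would be balanced too, contradicting minimality. This proves existence.

Now take any factorization as in the statement, and suppose that a balanced substring of $x$ contains one of the $a_i$. It has the form $u\,a_ic_i\cdots a_j\,v$, where $u$ is a suffix of $c_{i-1}$ and $v$ is a prefix of $c_j$. Prefixes of balanced strings have height $\ge0$, and suffixes have height $\le0$. Each of $u$ and $v$ is both, so $h(u)=h(v)=0$. Hence
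\[
  h(a_i\cdots a_q)=h(u\,a_ic_i\cdots a_q)\ge0\qquad(i\le q\le j),
\]
with equality for $q=j$. So $a_i\cdots a_j$ is balanced, a contradiction. All other letters of $x$ lie in some $c_i$. This proves the last claim, and with it uniqueness.
\end{proof}

The second lemma will ensure that a random string has a long core.

\begin{lemma}\label{lem:rare}
We have $\sum_{m\ge1}dm\,C_m\,d^{-dm}\le\frac13$. In particular, $\kappa$ is finite.
\end{lemma}

\begin{proof}
Put $\tau_m=C^{(3)}_m27^{-m}$ and $U_m=(m+1)(m+2)\tau_m$. By \eqref{eq:hook},
\begin{equation}\label{eq:rec}
  U_{m+1}=\bigl(m+\tfrac13\bigr)\bigl(m+\tfrac23\bigr)\tau_m .
\end{equation}
Hence $U_m-U_{m+1}\ge2m\tau_m$, and $\sum_{m\ge1}3m\tau_m\le\frac32U_1=\frac13$. This is the case $d=3$.

For general $d$, draw an infinite sequence of independent uniform brackets. If its first $dm$ letters are balanced, where $m\ge1$, then its first letter is among $b_1,b_2,b_3$, and its first $3m$ letters of these three kinds form a balanced string of dimension $3$. The last two events are independent, with probabilities $3/d$ and $\tau_m$. Therefore $dm\,C_md^{-dm}\le3m\tau_m$.
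\end{proof}

The third lemma turns reduced strings into prime ones. Call a string \emph{$k$-narrow} if, in each of its prefixes, the numbers of occurrences of any two brackets differ by less than $k$.

\begin{lemma}\label{lem:pad}
If $k\ge1$ and $m>dk$, then $P_m$ is at least the number of reduced $k$-narrow strings of length $d(m-dk)$.
\end{lemma}

\begin{proof}
Let $w$ be such a string. Each bracket occurs in $w$ fewer than $m-(d-1)k$ times. So there are exponents $e_1>(d-1)k$ and $e_2,\dots,e_d>0$ for which
\[
  p=\underbrace{b_1^{e_1}\,b_2^{(d-2)k}\cdots b_{d-1}^{k}}_{\text{head}}\ \,w\ \,
    \underbrace{b_2^{e_2}\cdots b_d^{e_d}}_{\text{tail}}
\]
contains each bracket exactly $m$ times. The head raises every coordinate of the height to at least $k$, so all coordinates stay positive throughout $w$. The tail raises the counts of $b_2,\dots,b_d$ to $m$, one after another. Thus $p$ is balanced. The first run of $p$ reveals $e_1$, so $p$ determines $w$.

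To see that $p$ is prime, let $p=xyz$ with $y$ non-empty and balanced. Then $h(x)=h(xy)$.
\begin{itemize}
\item The first letter of $y$ is $b_1$. Either it lies in $w$ and $h(x)>0$, or it lies in the first run and $h(x)=(|x|,0,\dots,0)$.
\item The last letter of $y$ is $b_d$. Either it lies in $w$ and $h(xy)>0$, or it lies in the last run and $h(xy)=(0,\dots,0,|z|)$.
\end{itemize}
Here $|\cdot|$ denotes length. Since heights have $d-1\ge2$ coordinates, either $y$ lies within $w$, or $x$ and $z$ are empty. The first is impossible because $w$ is reduced.
\end{proof}

\begin{restated}
For every $d\ge3$ we have $\lim_{m\to\infty}P_m^{1/m}=\gamma$. More precisely, if $k=\lceil4d\sqrt m\,\rceil$ and $m>dk$, then $\frac14\gamma^{m-dk}\le P_m\le\kappa\gamma^m$.
\end{restated}

\begin{proof}
Give a string of length $j$ the weight $d^{-j}$, so that the balanced strings have total weight $\kappa$. For fixed letters $a_1,\dots,a_\ell$, summing over all balanced $c_0,\dots,c_{\ell-1}$ gives
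\begin{equation}\label{eq:weight}
  \sum\operatorname{weight}(c_0a_1\cdots c_{\ell-1}a_\ell)=(\kappa/d)^\ell=\gamma^{-\ell/d}.
\end{equation}

\paragraph{Upper bound.}
Let $a_1\cdots a_{dm}$ range over the prime strings of size $m$. All the strings in \eqref{eq:weight} are then balanced. They are also distinct, as we see by dropping the final letter $b_d$ and applying Lemma~\ref{lem:core}. Hence $P_m\gamma^{-m}\le\kappa$.

\paragraph{Lower bound.}
Put $\ell=d(m-dk)$, and let $x$ be a uniformly random string of length $3\ell$. By Lemma~\ref{lem:rare}, the expected total length of all balanced substrings of $x$ is at most $3\ell\cdot\frac13=\ell$. By Markov's inequality they cover at most $2\ell$ letters with probability at least $\frac12$. In that case the core of $x$ has at least $\ell$ letters.

The difference between the counts of two given brackets changes by independent steps of mean $0$ and variance $2/d$. By Kolmogorov's inequality, $x$ fails to be $k$-narrow with probability at most
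\[
  \binom d2\cdot\frac{3\ell\cdot2/d}{k^2}\le\frac{3d^2m}{k^2}<\frac14 .
\]
So with probability at least $\frac14$, the string $x$ is $k$-narrow and its core has a prefix $a_1\cdots a_\ell$. This prefix is reduced. It is also $k$-narrow, since erasing balanced strings changes no difference of counts.

On the other hand, the core can begin with a given string $a_1\cdots a_\ell$ only if $x$ begins with one of the strings in \eqref{eq:weight}. This has probability at most $\gamma^{-\ell/d}=\gamma^{-(m-dk)}$. Hence there are at least $\frac14\gamma^{m-dk}$ reduced $k$-narrow strings of length $\ell$, and Lemma~\ref{lem:pad} gives the lower bound. The limit follows because $k=o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tr}]
By Lemma~\ref{lem:tr} and Theorem~\ref{thm:growth}, it only remains to evaluate $\kappa_3=\sum_{m\ge0}\tau_m$. Put $V_m=\frac9{40}(81m^2+99m+20)\,U_m$. Expanding with \eqref{eq:rec} shows that $V_{m+1}-V_m=\tau_m$. We have $V_0=9$, and $V_m\to\frac{729}{40}\cdot\frac{\sqrt3}{\pi}$ by \eqref{eq:hook}. Therefore $\kappa_3=\frac{729\sqrt3}{40\pi}-9$.
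\end{proof}

\end{document}
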